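\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[Moduli of Eisenstein $K3$ surfaces]{A short proof of the rationality of the moduli spaces of Eisenstein $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma, Ohashi and Taki proved that twenty-two of the twenty-four moduli spaces of $K3$ surfaces with a non-symplectic automorphism of order $3$ are rational. We give a short proof using normal forms. A separate argument settles the other two spaces.
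\end{abstract}

\maketitle

\section{Introduction}

Non-symplectic automorphisms of order $3$ of complex $K3$ surfaces were classified by Artebani--Sarti \cite{A-S} and Taki \cite{Ta}. If $G\subset\mathrm{Aut}(X)$ is generated by such an automorphism, the pair $(X,G)$ is called an \emph{Eisenstein $K3$ surface}. It has \emph{type} $(r,a)$ if the lattice $H^2(X,\Z)^G$ has rank $r$ and discriminant group $(\Z/3\Z)^a$. Twenty-four types occur, and each has a moduli space $\M_{r,a}$ which is open in a ball quotient. Two of them had been studied before the classification: $\M_{2,2}$ is birational to the moduli space of curves of genus $4$ \cite{Ko}, and $\M_{12,5}$ to that of cubic surfaces \cite{A-C-T}, \cite{D-G-K}. Our main purpose is to simplify the proof of the following result.

\begin{theorem}[Ma--Ohashi--Taki \cite{M-O-T}]\label{main}
For every type $(r,a)$ other than $(8,7)$ and $(10,6)$, the variety $\M_{r,a}$ is rational.
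\end{theorem}

The proof in \cite{M-O-T} develops a theory of triple covers of rational surfaces. Type by type, it computes the degree of a period map on a lattice-marked cover of $\M_{r,a}$, and then studies a quotient of a space of branch curves. The types $(8,5)$ and $(10,4)$ need the actions of $W(E_6)$ and $W(F_4)$ on marked cubic surfaces, and $(4,3)$ rests on Katsylo's theorem on plane quartics.

We use instead equations which can be recovered directly from the period. Fifteen types are treated at once by the equation $y^2=x^3+f(t)$, which identifies their moduli with configurations of points on $\proj^1$. For six more, the equation is supplied by the linear system of a fixed curve. After normalizing a few coefficients, in eighteen of these twenty-one cases only a diagonal group and at most one involution are left, and one elementary lemma gives rationality.

The other three spaces, together with $\M_{12,5}$, are birational to the moduli of binary forms of degree $12$ and $6$, of curves of genus $4$, and of cubic surfaces. As in \cite{M-O-T}, we quote the rationality of these four classical spaces and the uniformization of the last one. No result proved in \cite{M-O-T} is used.

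The equations in \S\ref{sec:iso} and \S\ref{sec:g2} are taken from \cite[\S4]{A-S} (see also \cite{Ko}, \cite{Ta}). The fibration used in \S\ref{sec:g1} is pointed out there too, and fibrations of this kind are studied in \cite{ZM}. Deciding the uniqueness of an elliptic fibration on the discriminant group is a standard method (cf.~\cite{F-V}).

The two excluded types were left open in \cite{M-O-T}. We treat them at the end by modular forms. This supplement plays no role in the proof of Theorem \ref{main}.

\begin{theorem}\label{rest}
The spaces $\M_{10,6}$ and $\M_{8,7}$ are open subsets of $\proj(1,2,3,3,4,5)$ and $\proj(1,2,2,3,3,4,5)$ respectively. Hence all twenty-four spaces $\M_{r,a}$ are rational.
\end{theorem}

In \S\ref{sec:prelim} we prove two elementary lemmas, and in \S\ref{sec:EK3} we put the Torelli theorem in the form we need. The proof of Theorem \ref{main} occupies \S\ref{sec:iso}--\S\ref{ssec:cubic}, and that of Theorem \ref{rest} is in \S\ref{ssec:rest}.

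We write $\zeta=e^{2\pi i/3}$. Root lattices are negative definite, $U$ is the hyperbolic plane, and $\chi$ is the topological Euler number.

\section{Preliminaries}\label{sec:prelim}

\subsection{Discriminant forms}

For an even lattice $L$, let $A_L=L^\vee/L$ with its discriminant form. We use two results of Nikulin \cite[\S1.5, \S1.6, Theorem 1.14.2]{Ni}.
\begin{itemize}
\item[(N1)] If $L$ and $E$ are orthogonal complements of each other in an even unimodular lattice, then $A_L$ and $A_E$ are canonically anti-isometric. For two such pairs, isometries $L\to L'$ and $E\to E'$ extend together to the unimodular lattices if and only if they induce the same map $A_L\to A_{L'}$.
\item[(N2)] Let $L$ be indefinite with $A_L\simeq(\Z/3\Z)^a$ and rank at least $a+2$. Then $L$ is determined by its signature and discriminant form, and $\Or(L)\to\Or(A_L)$ is surjective.
\end{itemize}
A form on $(\Z/3\Z)^a$ will be viewed as a quadratic form over the field $\F_3$.

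\begin{lemma}\label{finite}
$(1)$ For the forms $x_1^2+\dots+x_i^2$ with $i\le3$, $x_1^2-y^2$ and $-y^2$ over $\F_3$, the orthogonal group is generated by sign changes and permutations of the $x_j$.

$(2)$ Let $A=\{c\in\F_3^m : \sum c_i=0\}$ if $m=4$, and let $A$ be the quotient of this space by $\mathbf 1=(1,\dots,1)$ if $m=6$. For a nondegenerate $\mathfrak S_m$-invariant quadratic form on $A$, we have $\Or(A)=\mathfrak S_m\times\{\pm1\}$.
\end{lemma}

\begin{proof}
(1) Up to sign, the coordinate vectors are the only vectors of value $1$ for the first form, and the only non-isotropic vectors for the other two.

(2) The class of $e_i-e_j$ has just one representative with two nonzero entries. So an element of $\mathfrak S_m\times\{\pm1\}$ acting trivially preserves every pair $\{i,j\}$, and is therefore trivial. We obtain a subgroup of $\Or(A)$ of order $48$ or $1440$. Orthogonal groups over $\F_3$ have order $48$ in dimension $3$, and $1152$ or $1440$ in dimension $4$.
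\end{proof}

\subsection{Rational quotients}

If an algebraic group $H$ acts on an irreducible variety $S$, we write $S/H$ for a model of the field $\C(S)^H$. By Rosenlicht's theorem it parametrizes the general orbits. In particular, if the general orbit meets an irreducible subvariety $S'$, and general points of $S'$ are $H$-equivalent exactly when they are equivalent under a subgroup $H'$ preserving $S'$, then $S/H$ is birational to $S'/H'$. This justifies the normalizations made below.

The diagonal case of the next lemma is Fischer's classical argument.

\begin{lemma}\label{monomial}
Let $H\subset\GL_n$ be generated by a group $D$ of diagonal matrices and a permutation matrix $\iota$ which normalizes $D$ and satisfies $\iota^2=1$. Then $\C^n/H$ is rational.
\end{lemma}

\begin{proof}
If a fraction $P/Q$ in lowest terms is $D$-invariant, then all monomials of $P$ and $Q$ transform by the same character. Hence $\C(\C^n)^D$ is generated by the free abelian group $M$ of invariant Laurent monomials. A basis of $M$ is algebraically independent. This proves the lemma for $\iota=1$.

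In general $\iota$ acts on $M$. Any lattice with an involution has a basis whose members are fixed, inverted, or exchanged in pairs \cite{Re}. Replace each inverted member $m$ by $(m-1)/(m+1)$, and each exchanged pair $m,m'$ by $m\pm m'$. On these new free generators of $\C(\C^n)^D$ the action of $\iota$ is diagonal, so the first paragraph applies again.
\end{proof}

\section{Eisenstein $K3$ surfaces}\label{sec:EK3}

\subsection{Classification}

We recall the results of \cite{A-S}, \cite{Ta}; see also \cite{A-S-T}. For an Eisenstein $K3$ surface $(X,G)$, let $L(X)=H^2(X,\Z)^G$, which lies in $NS(X)$, and let $E(X)=L(X)^\perp$. Denote by $\rho$ the action on cohomology of the generator of $G$ which multiplies the $2$-form by $\zeta$. The isomorphism class of $(E(X),\rho)$ depends only on the type. The twenty-four types are the fifteen in Table \ref{table} below and the following nine:
\[
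(2,2),\ (4,3),\ (6,4);\qquad (8,5),\ (10,4),\ (12,3);\qquad (12,5),\ (10,6),\ (8,7).
\]
If $G$ fixes a curve pointwise, and $g$ is the largest genus of such a curve, then the type is given by
\begin{equation}\label{type}
r=6+\tfrac23\chi(X^G),\qquad a=11-\tfrac r2-2g
\end{equation}
(\cite[\S2]{A-S}). For the type $(8,7)$, which has no fixed curve, one puts $g=0$.

\subsection{Period maps}

Fix $(E,\rho)$ of type $(r,a)$, and let $\mathrm U(E)$ be the centralizer of $\rho$ in $\Or(E)$. Let $\mathcal B_E$ be the ball of lines $\C\omega\subset E\otimes\C$ with $\rho\omega=\zeta\omega$ and $(\omega,\bar\omega)>0$, and $\mathcal H$ the union of the hyperplanes orthogonal to $(-2)$-vectors. The moduli space is
\[
\M_{r,a}=\mathrm U(E)\backslash(\mathcal B_E-\mathcal H),
\]
an irreducible variety of dimension $10-r/2$. The line $H^{2,0}(X)$ defines a point of $\M_{r,a}$, the \emph{period} of $(X,G)$ (cf.~\cite{D-K}). In an algebraic family the period is a morphism, by Borel's theorem \cite{Bo}.

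Our families will be defined over a dense open subset of an irreducible variety $S$, on which a group $H$ acts preserving the isomorphism classes. Since an injective map between irreducible complex varieties of equal dimension is birational, we have the following criterion.
\begin{itemize}
\item[($*$)] If $\dim S-\dim H=10-r/2$, and if on a dense open subset of $S$ equality of periods implies $H$-equivalence, then the period map $S/H\dashrightarrow\M_{r,a}$ is birational.
\end{itemize}
The second condition will be checked with the usual gluing argument (compare \cite[\S3.2]{M-O-T}).

\begin{lemma}\label{torelli}
Let $(X,G)$ and $(X',G')$ have the same type and period. Suppose $I$ is a set of isometries $L(X)\to L(X')$ which induces, up to sign, every isometry of the discriminant forms.

$(1)$ The two pairs are isomorphic. In particular, this is always so when $r\ge a+2$.

$(2)$ If every member of $I$ takes some ample class to an ample class, there is an isomorphism inducing a member of $I$.
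\end{lemma}

\begin{proof}
Equality of periods gives an equivariant Hodge isometry $\gamma\colon E(X)\to E(X')$. By (N1), one of $\pm\gamma$ glues with a member of $I$ to an equivariant Hodge isometry $\Phi\colon H^2(X,\Z)\to H^2(X',\Z)$. By the Torelli theorem, a Hodge isometry taking an ample class to an ample class comes from a unique isomorphism \cite[Chapter 7]{Hu}. Uniqueness makes this isomorphism equivariant if the isometry is. This proves (2).

For (1), the group generated by $-1$ and the reflections in $(-2)$-classes of $NS(X')$ acts simply transitively on the chambers of $\{x\in NS(X')_\R:(x,x)>0\}$ \cite[Chapter 8]{Hu}. So it contains a unique $w$ such that $w\Phi$ matches the ample cones. The element $\rho'w\rho'^{-1}$ has the same property, hence equals $w$. Thus $w\Phi$ is equivariant, and we conclude as before. When $r\ge a+2$, (N2) lets us take for $I$ the set of all isometries.
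\end{proof}

\section{The isotrivial case}\label{sec:iso}

Fix a partition $1^{n_1}2^{n_2}4^{n_4}5^{n_5}$ of $12$ from Table \ref{table}, and let $N=\sum n_m$.

\begin{table}[ht]
\[
\begin{array}{c|c||c|c||c|c}
(r,a)&\text{partition}&(r,a)&\text{partition}&(r,a)&\text{partition}\\ \hline
(2,0)&1^{12}&(10,2)&1^6\,2\,4&(16,3)&1\,2^3\,5\\
(4,1)&1^{10}\,2&(10,0)&1^7\,5&(16,1)&1^3\,4\,5\\
(6,2)&1^8\,2^2&(12,1)&1^5\,2\,5&(18,2)&1\,2\,4\,5\\
(8,3)&1^6\,2^3&(14,4)&2^6&(18,0)&1^2\,5^2\\
(8,1)&1^8\,4&(14,2)&1^3\,2^2\,5&(20,1)&2\,5^2
\end{array}
\]
\caption{The fifteen isotrivial families}\label{table}
\end{table}

Let $S=\prod_m\proj^{n_m}$ parametrize binary forms $f_m$ of degree $n_m$ up to scalars. When their $N$ roots are distinct, put $f=f_1f_2^2f_4^4f_5^5$ and consider the elliptic $K3$ surface
\[
X_f:\quad y^2=x^3+f(t),\qquad G=\langle x\mapsto\zeta x\rangle .
\]
The generator multiplies $dt\wedge dx/y$ by $\zeta$. Over a root of multiplicity $m=1,2,4,5$ the fibre has type $\mathrm{II},\mathrm{IV},\mathrm{IV}^*,\mathrm{II}^*$ and Euler number $2m$ (see \cite{Mi} for Weierstrass models). The zero section and the fibre components span a lattice
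\[
T=U\oplus A_2^{n_2}\oplus E_6^{n_4}\oplus E_8^{n_5}
\]
of rank $2+\sum n_m(2m-2)=26-2N$, with $|A_T|=3^{n_2+n_4}$.

\begin{lemma}\label{lattice}
The type of $(X_f,G)$ is the one given in Table \ref{table}. We have $L(X_f)=T$, except for the partition $2^6$, where $T$ has index $3$ in $L(X_f)$.
\end{lemma}

\begin{proof}
The group $G$ fixes the zero section, and the diagrams $A_2,E_6,E_8$ have no symmetry of order $3$. So $G$ preserves every fibre component, and $T\subset L(X_f)$. The singular fibres are simply connected, so $G$ acts trivially on their cohomology. By the Lefschetz formula each contributes $2m$ to $\chi(X_f^G)$. A smooth fibre contains three fixed points. Hence $\chi(X_f^G)=24+3(2-N)$, and \eqref{type} gives $r=26-2N$.

A fixed curve is the zero section, a component of a singular fibre, or a component of $\{x=0,\ y^2=f\}$. If $f$ is not a square, then $2g+2=n_1+n_5$, and \eqref{type} gives $a=n_2+n_4$. For $2^6$ we get $g=0$ and $a=4$. The index of $T$ follows by comparing discriminants.
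\end{proof}

\begin{proposition}
The period map $S/\PGL_2\dashrightarrow\M_{r,a}$ is birational.
\end{proposition}

\begin{proof}
We have $N-3=10-r/2$. Suppose that $X_f$ and $X_{f'}$ have the same period. Let $I$ be the set of isometries $\phi\colon L(X_f)\to L(X_{f'})$ which take the fibre class $F$ to $F'$ and match the components of reducible fibres bijectively. If $D\in L(X_f)$ is ample, then $\phi(D)$ has positive degree on every fibre component. Hence $\phi(D+jF)=\phi(D)+jF'$ is ample for large $j$. We claim that $I$ induces every isometry of the discriminant forms.

Suppose first that $L(X_f)=T$. Matching fibres of equal type gives a member of $I$. We may compose it with permutations of the fibres of type IV, and with the diagram involution of any summand $A_2$ or $E_6$, which acts as $-1$ on the discriminant group of that summand. The form on $A_T$ is a multiple of $\sum_{i\le n_2}x_i^2-\sum_{j\le n_4}y_j^2$. By Table \ref{table} it is one of the forms in Lemma \ref{finite} (1), and the claim follows.

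For $f=f_2^2$, the $G$-fixed section $(x,y)=(0,f_2)$ passes through all six singular points of the Weierstrass model. It therefore meets a non-identity component of each singular fibre, and we label the components accordingly. Its class in $A_T=\F_3^6$ is then $\mathbf 1$. By Lemma \ref{lattice}, $L(X_f)$ is the overlattice of $T$ defined by $\langle\mathbf 1\rangle$, and its discriminant group is $\mathbf 1^\perp/\langle\mathbf 1\rangle$. Any matching of the six labelled fibres gives a member of $I$, as does its composite with the simultaneous involution of the six diagrams. The claim follows from Lemma \ref{finite} (2).

Lemma \ref{torelli} (2) now gives an isomorphism $X_f\simeq X_{f'}$ respecting the fibrations. The induced automorphism of $\proj^1$ matches the roots of $f$ and $f'$ with their multiplicities, so ($*$) applies.
\end{proof}

\begin{proposition}
The quotient $S/\PGL_2$ is rational. Thus Theorem \ref{main} holds for the types in Table \ref{table}.
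\end{proposition}

\begin{proof}
For $1^{12}$ and $2^6$, this is the rationality of the moduli of binary forms of degree $12$ (Katsylo \cite{Ka}) and degree $6$ (Igusa \cite{Ig}). In every other case some $n_m$ equals $1$, $2$ or $3$.

If $n_m=1$, put the root of $f_m$ at infinity, and translate so that the roots of another nonconstant factor have sum zero. This kills one coefficient and leaves only the diagonal matrices. If $n_m=2$ or $3$, normalize $f_m(u,v)$ to $uv$ or $u^3+v^3$. Its stabilizer is generated by diagonal matrices and $u\leftrightarrow v$.

In each case we must divide the space of remaining coefficients by the residual group and by the rescalings of the factors. Lemma \ref{monomial} applies.
\end{proof}

\section{The case $g\ge2$}\label{sec:g2}

Three types with $g\ge2$ remain. Consider the following surfaces, where subscripts denote degrees, the forms are general, and $G$ acts by $w\mapsto\zeta w$:
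\[
\begin{array}{lll}
(2,2):& q_2(x_0,\dots,x_3)=0,\quad w^3=c_3(x_0,\dots,x_3)&\text{in }\proj^4,\\
(4,3):& q_4(x,y,z)+zw^3=0&\text{in }\proj^3,\\
(6,4):& v^2=f_6(x,y)+f_3(x,y)w^3+w^6&\text{over }\proj^2.
\end{array}
\]
They are smooth $K3$ surfaces. The fixed locus consists of the curve $C=\{w=0\}$, of genus $g=4,3,2$, and of $0,1,2$ isolated points respectively. Since a curve is fixed, $G$ is non-symplectic, and \eqref{type} gives the indicated types.

As $h^0(\mathcal O_X(C))=g+1$, the displayed map $X\to\proj^g$ is given by the complete system $|C|$. Hence \emph{an isomorphism between two such pairs induces a projective transformation of $\proj^g$ normalizing $G$}. It preserves the hyperplane $w=0$ and the isolated fixed point $o\in\proj^g$.

\subsection{The rationality of $\M_{2,2}$}

Fix the smooth quadric $Q=\{q_2=0\}\subset\proj^3$, and let $S=|\mathcal O_Q(3)|$ and $H=\mathrm{Aut}(Q)$.

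\begin{proposition}[cf.~\cite{Ko}]
The space $\M_{2,2}$ is birational to $S/H$ and is rational.
\end{proposition}

\begin{proof}
The two rulings of $Q$ pull back to a basis of a lattice $U(3)$, which is $L(X)$ by its rank and discriminant. Its discriminant form has four isometries, generated by $-1$ and the exchange of the rulings. By Lemma \ref{torelli} (1) the period determines $(X,G)$, hence $C\subset Q$ up to $H$. As $15-6=9$, ($*$) applies. By the canonical embedding, $S/H$ is birational to the moduli space of curves of genus $4$, which is rational by Shepherd-Barron \cite{SB}.
\end{proof}

\subsection{The rationality of $\M_{4,3}$}

The plane $z=0$ is tangent to $X$ at $o$, so it too is preserved by isomorphisms. Write $q_4(x,y,1)=F_0+\dots+F_4$ with $F_i$ homogeneous of degree $i$. The isomorphism classes of our pairs are then the general orbits, in the space $S=\C^{15}$ of such polynomials, of the $7$-dimensional group $H$ of affine substitutions and rescalings.

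\begin{proposition}
The period map $S/H\dashrightarrow\M_{4,3}$ is birational.
\end{proposition}

\begin{proof}
The plane $z=0$ cuts out four $G$-stable lines $l_i$ through $o$. We have $l_i^2=-2$ and $l_il_j=1$ for $i\neq j$, so the Gram determinant is $-27$ and the lines form a basis of $L(X)$. The dual lattice consists of the vectors $\frac13\sum c_il_i$ with $c_i\in\Z$ and $3\mid\sum c_i$. By Lemma \ref{finite} (2), the bijections between the sets of lines on two surfaces form a set $I$ as in Lemma \ref{torelli}. Now apply ($*$).
\end{proof}

\begin{proposition}
The quotient $S/H$, and hence $\M_{4,3}$, is rational.
\end{proposition}

\begin{proof}
A translation fixes $F_4$ and adds to $F_3$ an element of $P=\langle\partial_xF_4,\partial_yF_4\rangle$. Binary cubics carry a symplectic form, preserved by $\GL_2$ up to scalars, which pairs $x^3$ with $y^3$ and $x^2y$ with $xy^2$. For $F_4=x^4+y^4$, and therefore for general $F_4$, the space $P$ is a nondegenerate plane and the coefficients of $x^2y$ and $xy^2$ are coordinates on $P^\perp$.

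Thus exactly one translation achieves $F_3\in P^\perp$. This condition is preserved by linear substitutions, which we use to arrange $F_2\in\C xy$. The residual group is generated by $x\leftrightarrow y$ and the rescalings of $x$, $y$ and the equation. The coefficients of $F_0,F_1,F_4$ and those of $xy,x^2y,xy^2$ are birational coordinates on the normalized locus. Lemma \ref{monomial} applies to them.
\end{proof}

\subsection{The rationality of $\M_{6,4}$}

Let $S=\C^{11}$ be the space of pairs $(f_3,f_6)$.

\begin{proposition}
The space $\M_{6,4}$ is birational to $S/\GL_2$ and is rational.
\end{proposition}

\begin{proof}
Since $r\ge a+2$, the period determines $(X,G)$. A projective transformation preserving $o$ and $w=0$ can be written as a linear substitution in $x,y$ which leaves $w$ unchanged. If it matches two branch sextics, it matches their equations, because these are monic in $w$. So ($*$) applies.

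Normalize $f_3=x^3+y^3$. Its stabilizer in $\GL_2$ is generated by diagonal matrices and $x\leftrightarrow y$, so Lemma \ref{monomial} applies to the coefficients of $f_6$.
\end{proof}

\section{The case $g=1$}\label{sec:g1}

We treat $(8,5)$, $(10,4)$ and $(12,3)$ together. For $\alpha(u)=\sum_{i=0}^2\alpha_iu^i$ and $\beta(u)=\sum_{i=0}^4\beta_iu^i$, consider the elliptic surface
\[
X:\quad y^2=x^3+\alpha(t^3)x+\beta(t^3),\qquad G=\langle t\mapsto\zeta t\rangle .
\]
We take $(\alpha,\beta)$ general in one of the spaces
\[
S_8=\C^8,\qquad S_{10}=\{\beta_4=0\},\qquad
S_{12}=\{\beta_4=0,\ (\alpha_2,\beta_3)=(-3c^2,2c^3),\ c\in\C^\times\}.
\]
In particular $\alpha$ and $\beta$ are coprime, and the fibre $C$ over $t=0$ is smooth. The torus $H=(\C^\times)^2$ acts on each $S_r$ by
\[
(\alpha(u),\beta(u))\mapsto(\lambda^2\alpha(\mu u),\lambda^3\beta(\mu u)),
\]
which amounts to rescaling $x,y,t$.

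\begin{lemma}
For $S_8$, $S_{10}$, $S_{12}$, the pair $(X,G)$ is an Eisenstein $K3$ surface of type $(8,5)$, $(10,4)$, $(12,3)$ respectively. Its only fixed curve of positive genus is $C$.
\end{lemma}

\begin{proof}
View the two coefficients and the discriminant as forms of degree $8$, $12$ and $24$ in $t$. Their orders at $t=\infty$ are $(2,0,0)$, $(2,3,6)$ and $(2,3,9)$ in the three cases. For the last, note that $4\alpha^3+27\beta^2$ has leading term $108c^3(c\alpha_1+\beta_2)u^5$. So the equation is everywhere minimal, $X$ is a $K3$ surface, and the fibre at infinity is smooth, $\mathrm I_0^*$ or $\mathrm I_3^*$.

The curve $C$ is fixed, and all other fixed points lie over $\infty$. In the coordinates $(s,\xi,\eta)=(1/t,x/t^4,y/t^6)$, the generator multiplies $s$ and $\xi$ by $\zeta^{-1}$ and fixes $\eta$. In the first case it has three fixed points on the fibre $\eta^2=\xi^3+\beta_4$.

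In the other cases it preserves every component of the fibre. Indeed, it preserves the zero section. The three non-identity simple components of $\mathrm I_0^*$ correspond to the roots of $z^3+\alpha_2z+\beta_3$, where $z=\xi/s$ is invariant. For $\mathrm I_3^*$, the diagram $D_7$ has no symmetry of order $3$. As in Lemma \ref{lattice}, we get $\chi(X^G)=3,6,9$, and \eqref{type} gives the types.
\end{proof}

\begin{proposition}
For these three types, the period map $S_r/H\dashrightarrow\M_{r,a}$ is birational.
\end{proposition}

\begin{proof}
We have $\dim S_r-2=10-r/2$. Since $r\ge a+2$, pairs with equal periods are isomorphic. An isomorphism preserves $C$, hence the pencil $|C|$. The induced map of $\proj^1$ fixes $0$ and normalizes $G$, so it is $t\mapsto\nu t$. The generic fibres are then isomorphic as curves, and after a translation as elliptic curves. Therefore
\[
\alpha'(\nu^3t^3)=e^4\alpha(t^3),\qquad \beta'(\nu^3t^3)=e^6\beta(t^3)
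\]
for some $e\in\C(t)^\times$. By coprimality, $e$ has no zeros or poles on $\C$, so it is constant. The two parameters are thus $H$-equivalent, and ($*$) applies.
\end{proof}

\begin{proposition}
The spaces $\M_{8,5}$, $\M_{10,4}$ and $\M_{12,3}$ are rational.
\end{proposition}

\begin{proof}
The torus acts diagonally on the coefficients, and on the coordinate $c=-3\beta_3/(2\alpha_2)$ which replaces $\alpha_2,\beta_3$ on $S_{12}$. Apply Lemma \ref{monomial}.
\end{proof}

\section{The case $g=0$}\label{sec:g0}

Let $\Lambda_n=\Z[\zeta]^{n+1}$ with the Hermitian form $h=|z_0|^2-|z_1|^2-\dots-|z_n|^2$. For $n\ge1$ it is the only unimodular Hermitian $\Z[\zeta]$-lattice of signature $(1,n)$ \cite[Theorem 7.1]{Al}. Let $\Gamma_n$ be its unitary group and $\Omega_n=\{h>0\}\subset\C^{n+1}$. A \emph{mirror} is the hyperplane orthogonal to a vector of $\Lambda_n$ of norm $-1$.

For the types $(12,5)$, $(10,6)$ and $(8,7)$, the lattice $E$ has rank $a$ over $\Z[\zeta]$. By (N1), $\rho$ acts trivially on $A_E$, so $\sqrt{-3}\,E^\vee\subset E$. Equality holds because $|A_E|=3^a$. This says that the Hermitian form $h$ on $E$ with $(\ ,\ )=2\,\mathrm{Re}\,h$ is unimodular. Hence $E\simeq\Lambda_n$, and the three moduli spaces are open in $\Gamma_n\backslash\proj\Omega_n$, with $n=4,5,6$.

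\subsection{The rationality of $\M_{12,5}$}\label{ssec:cubic}

This case was known before \cite{M-O-T}. Allcock, Carlson and Toledo identify the Baily--Borel compactification of $\Gamma_4\backslash\proj\Omega_4$ with the GIT moduli space of cubic surfaces, in such a way that the mirrors correspond to the discriminant \cite[\S1, Theorems 2.14 and 3.17]{A-C-T}. By Clebsch and Salmon, that space is $\proj(1,2,3,4,5)$, and the discriminant is a hypersurface of degree $4$ in it \cite[\S9.4.5]{Do}. Thus $\M_{12,5}$ is rational. This completes the proof of Theorem \ref{main}. \qed

\subsection{The rationality of $\M_{10,6}$ and $\M_{8,7}$}\label{ssec:rest}

A \emph{form of weight $k$} is a holomorphic function on $\Omega_n$, homogeneous of degree $-k$. For $n\geq 2$ and $\Gamma\subset\Gamma_n$ of finite index, let $R(\Gamma)$ be the graded ring of $\Gamma$-invariant forms. By Baily--Borel \cite{B-B}, it is normal, finitely generated and positively graded. Its $\mathrm{Proj}$ compactifies $\Gamma\backslash\proj\Omega_n$ by finitely many points, and $\Gamma\backslash\Omega_n$ is the complement of a curve in its $\mathrm{Spec}$. Put $R_n=R(\Gamma_n)$ and $W_n=\Gamma_n\backslash\Omega_n$.

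We use an automorphic product of Scheithauer (\cite{Sch}; see also \cite[\S1]{Di}), the lift of $\eta(\tau)^{-6}\eta(3\tau)^{-6}$ on the lattice $M=A_2(-1)\oplus A_2^7$. The genus of $M(-1)$ is written $\mathit{II}_{14,2}(3^{-8})$ there. This product is a holomorphic modular form of weight $6$ for $\Or^+(M)$, with a character of finite order. Its zeros are simple, and are the hyperplanes orthogonal to the $(-2)$-vectors of $M$ and the $(-\frac23)$-vectors of $M^\vee$.

\begin{lemma}
For $4\le n\le7$ there is a form $\Delta_n$ of weight $6(8-n)$ whose divisor is six times the sum of the mirrors. It transforms under $\Gamma_n$ by a character $\varepsilon_n$ of finite order, and $\varepsilon_n|_{\Gamma_{n-1}}=\varepsilon_{n-1}$ for $n\geq5$.
\end{lemma}

\begin{proof}
We have $M=(\Lambda_7,2\,\mathrm{Re}\,h)$, and we let $\Delta_7$ be the restriction of Scheithauer's form to $\Omega_7$. The vectors describing its zeros are the $v$ and $v/\sqrt{-3}$ with $v\in\Lambda_7$ of norm $-1$. Up to sign, six of them define each mirror.

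If two distinct mirrors $v^\perp$, $v'^\perp$ meet in $\Omega_n$, then $v,v'$ span a definite plane. So $|h(v,v')|<1$, which forces $h(v,v')=0$. Thus the mirrors crossing $\Omega_{n-1}=\{z_n=0\}$ are exactly those of $\Lambda_{n-1}$, and we may set $\Delta_{n-1}=(\Delta_n/z_n^6)|_{z_n=0}$.
\end{proof}

A form for $\Gamma_4$ vanishing exactly on the mirrors goes back to Borcherds; see \cite{A-F}.

\begin{lemma}\label{base}
The ring $R_4$ is a polynomial ring on generators of weights $6,12,18,24,30$, and $\varepsilon_4=1$.
\end{lemma}

\begin{proof}
All weights are divisible by $6$, as $\Gamma_4$ contains the scalars $\mu_6$. If an element of $\Gamma_4$ fixes a divisor of $\proj\Omega_4$ pointwise, the corresponding eigenvalue is a root of unity of multiplicity at least $4$. It therefore lies in $\Q(\zeta)$, hence in $\mu_6$. So outside codimension $2$, the invariant forms of weight $6m$ are the sections of the $m$-th power of one line bundle on $\proj(1,2,3,4,5)$, say $\mathcal O(d)$.

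The quotient map ramifies to order $6$ along the mirrors. If $e$ is the order of $\varepsilon_4$, then $\Delta_4^e$ is a section of $\mathcal O(4de)$ whose divisor is $e$ times the discriminant. Hence $d=1$, which gives the first assertion. Moreover $\Delta_4$ is proportional to the discriminant, viewed in $R_4$, so $\varepsilon_4=1$.
\end{proof}

We pass to higher dimension by a Lefschetz argument in the manner of \cite{Gr}.

\begin{proposition}\label{step}
Let $n=5$ or $6$. If $R_{n-1}$ is a polynomial ring and $\varepsilon_{n-1}=1$, then $\varepsilon_n=1$ and $R_n/(\Delta_n)\simeq R_{n-1}$.
\end{proposition}

\begin{proof}
Let $D\subset W_n$ be the image of the mirrors. We first show that $W_{n-1}\to D$ is an isomorphism. It is surjective, since the complement of any vector of norm $-1$ is isometric to $\Lambda_{n-1}$.

Let $p\in\Omega_n$ lie on exactly $k\ge1$ mirrors. They are mutually orthogonal, so $\Lambda_n=\Lambda'\oplus\langle-1\rangle^k$. The stabilizer of $p$ is $K\times(\mu_6^k\rtimes\mathfrak S_k)$, where $K$ is its stabilizer in $\mathrm U(\Lambda')$. This group is transitive on the vectors of norm $-1$ orthogonal to $p$, so $W_{n-1}\to D$ is injective. Near the image of $p$, the space $W_n$ is $(\Lambda'_\C/K)\times\C^k$. Here the coordinates $e_1,\dots,e_k$ on $\C^k$ are the elementary symmetric functions of the sixth powers of the coordinates of $\langle-1\rangle^k$. The divisor $D$ is $\{e_k=0\}$, which is precisely the corresponding local model of $W_{n-1}$. This proves the isomorphism.

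Near $p$, the form $\Delta_n$ is $e_k$ times a unit. Evaluating that unit at $p$ shows that $\varepsilon_n$ is trivial on the stabilizer of $p$. Let $\Gamma'=\ker\varepsilon_n$, of index $d$, and put $R'=R(\Gamma')$ and $W'=\Gamma'\backslash\Omega_n$. The Galois cover $W'\to W_n$ is then \'etale along $D$. It has a section over $D$, because $\Gamma_{n-1}\subset\Gamma'$. So the zero scheme of $\Delta_n$ in $W'$ consists of $d$ disjoint copies of $W_{n-1}$. In Zariski cohomology we get an exact sequence of graded modules
\[
0\to R'\xrightarrow{\Delta_n}R'\to R_{n-1}^{\oplus d}\to H^1(W',\mathcal O)\xrightarrow{\Delta_n}H^1(W',\mathcal O)\to H^1(W_{n-1},\mathcal O)^{\oplus d}.
\]
The last term vanishes, since $W_{n-1}$ is the complement in $\C^n$ of a subset of codimension $n-1\ge3$.

If a Cohen--Macaulay open subset of an irreducible affine variety has complement of codimension at least $3$, then its $H^1(\mathcal O)$ is a finitely generated module over the coordinate ring. This is a case of Grothendieck's finiteness theorem \cite[Expos\'e VIII, \S2]{Gr}. It applies to $W'$, which has quotient singularities. So the grading of $H^1(W',\mathcal O)$ is bounded below. Since $\Delta_n$ has positive weight and acts surjectively, this module is zero.

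Therefore $R'/(\Delta_n)\simeq R_{n-1}^{\oplus d}$, and comparison in weight $0$ gives $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rest}]
In Proposition \ref{step}, the ring $R_n$ is generated by $\Delta_n$ and lifts of the $n$ generators of $R_{n-1}$. It has dimension $n+1$, so it is again a polynomial ring. Starting from Lemma \ref{base}, we obtain $R_5$ by adding a generator of weight $18$, and $R_6$ by adding one more of weight $12$. Taking $\mathrm{Proj}$ gives the theorem.
\end{proof}

\end{document}
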